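\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}[1]{\|#1\|}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\title{Expected Termination Time in One-Counter Markov Decision Processes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Expected Termination Time in OC-MDPs: A Short Proof}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Br\'azdil, Ku\v{c}era, Novotn\'y, and Wojtczak proved that finiteness of the minimal expected termination time in a one-counter Markov decision process is decidable in polynomial time, and that an $\eps$-approximation of this value and an $\eps$-optimal strategy are computable in exponential time. We give a short proof of their theorem. It rests on one system of linear inequalities, which either exposes a control state of infinite value or determines the values up to an additive constant. The argument needs no decomposition into end components, no mean-payoff theory, and no exponential tail bounds. We also shorten the proof that polynomial-time approximation is impossible unless P=NP.
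\end{abstract}

\section{Introduction}
\label{sec-intro}

A \emph{one-counter Markov decision process (OC-MDP)} is a finite-state MDP whose transitions also change an integer counter by $-1$, $0$, or $+1$. Such processes model, for example, a controlled queue of unbounded capacity. A \emph{configuration} $q(i)$ consists of a control state $q$ and a counter value $i$, and a run \emph{terminates} when the counter reaches zero.

Early work on this model concerned the probability of termination \cite{BBEKW,BBEK}. Br\'azdil, Ku\v{c}era, Novotn\'y, and Wojtczak \cite{BKNW} studied instead the \emph{value} $\val(q(i))$, the least expected number of steps to termination that the controller can achieve. We give new proofs of both their results:

\begin{itemize}
\item \emph{\bfseries Finiteness of the value is decidable in polynomial time, and approximation takes exponential time.} An estimate of $\val(q(i))$ with absolute error $\eps$, and an $\eps$-optimal strategy, are computable in time exponential in the size of the OC-MDP and polynomial in $i$ and $1/\eps$. This is the main theorem of \cite{BKNW} and our main subject (Section~\ref{sec-upper}).
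\item \emph{\bfseries Polynomial-time approximation would imply P=NP.} This holds already for initial counter value $1$ and fair coins (Section~\ref{sec-lower}).
\end{itemize}

\noindent
The difficult part of the upper bound is to determine $\val(q(i))$, for large $i$, up to an error independent of $i$. Once this is done, the counter can be cut off at a suitable height, which leaves a finite MDP. In \cite{BKNW}, the estimate is first obtained for strongly connected OC-MDPs from a mean-payoff linear program and its dual. The general case then takes a decomposition into maximal end components, a second mean-payoff problem, a tail bound on the number of moves between components, an induction over acyclic arrangements of components, and a limit of acyclic unfoldings.

We treat all OC-MDPs at once by substituting
\[
  \psi(q(i)) \;=\; i\cdot g(q)+h(q)
\]
into the Bellman inequalities, with a slope $g(q)$ that \emph{depends on the control state} and an unknown cost $\lambda\ge 0$ per step. This gives a finite linear system in $\lambda,g,h$. A short extremal argument (Lemma~\ref{lem-alt}) shows that one of two cases occurs.
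\smallskip

\noindent
\textit{Case (a): there is a solution with $\lambda=0$ and $g\neq0$.} Then the states with $g(q)>0$ have infinite value for large counter values. We discard them and repeat.
\smallskip

\noindent
\textit{Case (b): there is a solution with $\lambda=1$ in which every state has a move satisfying the inequalities with equality.} Then playing these moves terminates in expected time at most $\psi$, and no strategy improves on $\psi$ by more than a constant.
\smallskip

\noindent
Besides this, the proof uses only Farkas' lemma and the polynomial-time solvability of linear programs and of finite shortest-path MDPs.
\smallskip

\noindent
\textbf{Related work:} The closest work is \cite{BKNW}, and we know of no other proof of its main theorem. We keep two of its elementary steps and prove them again: the cut-off construction (Lemma~\ref{lem-cut}; a similar one appears in \cite{BBEK}) and the stabilization of finiteness at counter value $|Q|$ (Lemma~\ref{lem-stab}). Proposition~\ref{prop-main} is the counterpart of its estimates for general OC-MDPs. There the auxiliary counterless strategy is found in polynomial time. We find it by enumeration, which the time bound of the theorem allows.

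Potentials that are linear in the counter, with a slope common to all states under consideration, are used in \cite{BKK,BBEK,BKNW} and, for several counters, in \cite{BCKNV,AK}. Our system has the form of the gain--bias inequalities for multichain Markov renewal programs \cite{DF}, with the decrease of the counter as the holding time. Its tight solutions are analogous to Kohlberg's invariant half-lines \cite{Kohlberg}. Since these ``holding times'' can be zero or negative, tight solutions need not exist, and this is the source of Case~(a). The proof of Lemma~\ref{lem-alt} adapts the vanishing discount method \cite{Blackwell}. The method also appears in \cite{BBEK}, where time is discounted; we discount the decrease of the counter. The sources of the hardness gadgets are given in Section~\ref{sec-lower}.

\section{Preliminaries}
\label{sec-defs}

Rational numbers are encoded as fractions of binary integers, and $\size{\A}$ is the encoding size of $\A$. As in \cite{BKNW}, \emph{exponential} means bounded by $2^{\size{\A}^{O(1)}}$. We write $x\wedge y$ for $\min\{x,y\}$.

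\begin{definition}[OC-MDP]
An \emph{OC-MDP} $\A=(Q,(Q_0,Q_1),\delta,P)$ has a finite non-empty set $Q$ of control states, split into stochastic states $Q_0$ and non-deterministic states $Q_1$, and a set of rules $\delta\subseteq Q\times\{-1,0,+1\}\times Q$. Every state has an outgoing rule. For $p\in Q_0$, $P_p$ is a positive rational distribution on the rules leaving $p$.
\end{definition}

\noindent
Throughout, $n=|Q|$. A rule $(p,k,r)$ leads from the configuration $p(j)$ to $r(j+k)$. To treat both kinds of states alike, we use \emph{actions}, which are distributions $a$ on pairs $(k,r)$. A stochastic state $p$ has the single action given by $P_p$. A non-deterministic state $p$ has one action for each rule $(p,k,r)$, which gives probability one to $(k,r)$.
\smallskip

\noindent
\textbf{Strategies and Termination Time.}\quad
A \emph{strategy} assigns to each finite history of configurations a distribution on the actions of the current state. It is \emph{counterless} if its choice depends only on that state. Let $X_t$ be the configuration after $t$ steps, and let $T$ be the first time the counter is zero ($T=\infty$ if there is none). We write $\E^\pi q(i)$ for the expectation of $T$ from $q(i)$ under the strategy $\pi$, and put $\val(q(i))=\inf_\pi\E^\pi q(i)$. The strategy $\pi$ is \emph{$\eps$-optimal} in $q(i)$ if $\E^\pi q(i)\le\val(q(i))+\eps$. Since $\val(q(i))\ge i$, absolute error $\eps$ implies relative error $\eps$ when $i\geq1$.

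After any history, a strategy continues as a strategy from the configuration reached. Hence:

\begin{fact}\label{fact-rest}
Let $\E^\pi q(i)<\infty$. Consider a history of positive probability that ends in $r(j)$ and does not extend beyond termination. Given this history, the expected remaining time is finite and at least $\val(r(j))$. In particular, $\val(r(j))<\infty$.
\end{fact}

\noindent
\textbf{Standard Tools.}\quad
We use the following two results without proof.

\begin{fact}[\cite{Schrijver}]\label{fact-lp}
A finite real system $Ax\le b$ is unsolvable iff some $y\ge0$ satisfies $y^{\top}A=0$ and $y^{\top}b<0$. For a rational system, one can decide solvability, and compute a solution if there is one, in polynomial time.
\end{fact}

\noindent
Such a vector $y$ also refutes $Ax\le b+s\mathbf{1}$ for all small $s>0$. Therefore \emph{a finite system of linear equations and non-strict inequalities that can be satisfied up to arbitrarily small errors has an exact solution}.

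\begin{fact}[\cite{BT,deAlfaro}]\label{fact-ssp}
Consider a finite MDP with rational probabilities and a set of targets, each carrying a non-negative rational penalty. The cost of a run is the number of steps to the first target visited plus the penalty of that target, or $\infty$ if no target is visited. The minimal expected cost is finite exactly in the states from which some strategy reaches a target almost surely. These states, their (rational) minimal costs, and a memoryless deterministic strategy attaining these costs are computable in polynomial time.
\end{fact}

\section{Upper Bounds}
\label{sec-upper}

This section proves the main theorem of \cite{BKNW}.

\begin{theorem}\label{thm-upper}
Let $\A$ be an OC-MDP, $q(i)$ a configuration with $i\ge0$, and $\eps>0$ a rational number.
\begin{enumerate}
\item One can decide in polynomial time whether $\val(q(i))=\infty$.
\item If $\val(q(i))<\infty$, one can compute a rational $\nu$ with $|\val(q(i))-\nu|\le\eps$, and a strategy that is $\eps$-optimal in $q(i)$, in time exponential in $\size{\A}$ and polynomial in $i$ and $1/\eps$.
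\end{enumerate}
\end{theorem}

\noindent
If the value is infinite, every strategy is optimal and nothing remains to be computed. Fix $\A$, and let
\[
  F=\{q\in Q\mid \val(q(j))<\infty\text{ for all }j\ge0\}.
\]

\begin{proposition}\label{prop-main}
The following statements hold.
\begin{itemize}
\item[(A)] The set $F$ is computable in polynomial time. For $i\ge n$, we have $\val(q(i))<\infty$ iff $q\in F$.
\item[(B)] In exponential time one can compute a counterless deterministic strategy $\sigma$ and non-negative rationals $D$ and $g(q),h(q)$, $q\in F$, of polynomial encoding size, such that $\psi(q(i))=i\cdot g(q)+h(q)$ satisfies
\[
  \psi(q(i))-D\;\le\;\val(q(i))\;\le\;\E^\sigma q(i)\;\le\;\psi(q(i))
  \qquad\text{for all $q\in F$, $i\ge n$.}
\]
\end{itemize}
\end{proposition}

\noindent
We first derive the theorem from the proposition, and then prove the proposition in Section~\ref{sec-affine}.

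\subsection{Cutting off the counter}
\label{sec-cut}

For $K\ge n$, let $\G_K$ be the finite MDP on the configurations with counter values $0,\dots,K$, in which those with counter $0$ or $K$ are made absorbing. Its targets are all $r(0)$, with penalty $0$, and all $r(K)$ with $r\in F$, with penalty $\psi(r(K))$. Let $W_K$ be the minimal expected cost in $\G_K$, and $\varrho$ an optimal strategy given by Fact~\ref{fact-ssp}. The strategy $\sigma_K$ follows $\varrho$ until the counter first equals $K$, and follows $\sigma$ from then on.

\begin{lemma}\label{lem-cut}
For all $q\in Q$ and $0\le i\le K$,
\[
  \val(q(i))\;\le\;\E^{\sigma_K}q(i)\;\le\;W_K(q(i))\;\le\;(1+D/K)\cdot\val(q(i)).
\]
\end{lemma}

\begin{proof}
The first inequality is trivial. The second holds because, by (B), the penalty of a target $r(K)$ bounds the expected time that $\sigma$ needs from there.

For the third, take any $\pi$ with $\E^\pi q(i)<\infty$. Let $\tau\le T$ be the first time the counter is $0$ or $K$, and let $H$ be the event that it is then $K$. On $H$, Fact~\ref{fact-rest} and (A) show that the state of $X_\tau$ is almost surely in $F$. By Fact~\ref{fact-rest} and (B), the expected remaining time is then at least $\psi(X_\tau)-D$. Playing $\pi$ in $\G_K$ therefore has expected cost at most $\E^\pi q(i)+D\cdot\Prb(H)$. Since $T\ge K$ on $H$, we have $\Prb(H)\le\E^\pi q(i)/K$. Now take the infimum over $\pi$. \qed
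\end{proof}

\paragraph{Part 1 of Theorem~\ref{thm-upper}.}
For $i\ge n$, use (A). For $i<n$, Lemma~\ref{lem-cut} shows that $\val(q(i))$ is finite iff $W_n(q(i))$ is, that is, iff a target of $\G_n$ can be reached almost surely from $q(i)$. This condition depends on $F$ but not on the penalties, so it is decidable in polynomial time.

\paragraph{Part 2 of Theorem~\ref{thm-upper}.}
Let $M=\psi(q(i))$ if $i\ge n$, and $M=W_n(q(i))$ otherwise. Then $\val(q(i))\le M$. The MDP $\G_n$ has polynomial encoding size, so $W_n(q(i))$ has as well, by Fact~\ref{fact-ssp}. Thus in both cases $M/(i+1)$ is at most exponential. Put
\[
  K=\max\{n,\;i,\;\lceil DM/\eps\rceil\},\qquad \nu=W_K(q(i)).
\]
By Lemma~\ref{lem-cut}, both $\nu$ and $\E^{\sigma_K}q(i)$ lie between $\val(q(i))$ and $\val(q(i))+\eps$. The MDP $\G_K$ has $n(K+1)$ states, so Fact~\ref{fact-ssp} computes $\nu$ and $\varrho$ within the stated time. The strategy $\sigma_K$ is represented by the finite tables of $\varrho$ and $\sigma$ and one bit of memory. \qed

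\subsection{Affine bounds on the value}
\label{sec-affine}

Let $R\subseteq Q$. An \emph{$R$-action} is an action of a state of $R$ whose possible successor states all lie in $R$. The system $\sL(R)$ has \emph{non-negative} unknowns $\lambda$ and $g(p),h(p)$ for $p\in R$. For every $p\in R$ and every $R$-action $a$ of $p$, it contains the inequalities
\begin{align}
  g(p)&\;\le\;\sum_{k,r}a(k,r)\,g(r),\label{eq-g}\\
  h(p)&\;\le\;\lambda+\sum_{k,r}a(k,r)\,\bigl(h(r)+k\,g(r)\bigr).\label{eq-h}
\end{align}
Here and below, sums range over the support of $a$. A \emph{selector} $\sigma$ for $R$ chooses an $R$-action $\sigma(p)$ of each $p\in R$. A solution is \emph{tight for $\sigma$} if \eqref{eq-g} and \eqref{eq-h} are equalities whenever $a=\sigma(p)$. We regard a selector as a counterless deterministic strategy, defined arbitrarily outside $R$. Started in $R$, it never leaves $R$.

\begin{lemma}\label{lem-alt}
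For every $R\subseteq Q$, the system $\sL(R)$ has
\begin{itemize}
\item[(a)] a solution with $\lambda=0$ and $g\ne0$, or
\item[(b)] a solution with $\lambda=1$ that is tight for some selector.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$, and consider the non-negative pairs $(\lambda,g)$ satisfying
\begin{gather}
  \lambda+\sum_{p\in R}g(p)=1,\label{eq-norm}\\
  g(p)\;\le\;s\lambda+\sum_{k,r}a(k,r)\,(1+sk)\,g(r)
  \quad\text{for all $p\in R$ and $R$-actions $a$ of $p$.}\label{eq-disc}
\end{gather}
They form a compact set containing $(1,0)$. Choose a pair with the least $\lambda$.

If $\lambda>0$, then every $p\in R$ has an $R$-action for which \eqref{eq-disc} is an equality. Otherwise we could increase $g(p)$ slightly: the inequalities of $p$ survive because they are strict, and the others survive because $1+sk>0$. As \eqref{eq-disc} is homogeneous, we could then rescale to restore \eqref{eq-norm}, and this would decrease $\lambda$.

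Put $h=g/s$. Then \eqref{eq-h} is exactly \eqref{eq-disc} divided by $s$. Moreover, by \eqref{eq-norm}, the right-hand sides of \eqref{eq-g} and \eqref{eq-disc} differ by
\[
  s\cdot\Bigl|\lambda+\sum_{k,r}a(k,r)\,k\,g(r)\Bigr|\;\le\;s.
\]
So, up to an error of at most $s$ in each constraint, $(\lambda,g,h)$ satisfies $\sL(R)$, equation \eqref{eq-norm}, and one of the following finitely many linear conditions: ``$\lambda=0$'', or ``tight for $\sigma$'' for a particular selector $\sigma$.

One and the same condition occurs for arbitrarily small $s$. By the consequence of Fact~\ref{fact-lp} noted above, $\sL(R)$ together with \eqref{eq-norm} and this condition has an exact solution. If $\lambda=0$ in this solution, then $g\neq0$ by \eqref{eq-norm}, and (a) holds. Otherwise the solution is tight for a selector, and dividing it by $\lambda$ gives (b). \qed
\end{proof}

\noindent
To turn solutions into bounds, we need to know which states a good strategy can visit at large counter values.

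\begin{lemma}\label{lem-stab}
For $j\ge n$, we have $\val(q(j))<\infty$ iff $q\in F$.
\end{lemma}

\begin{proof}
Let $F_j=\{q\mid\val(q(j))<\infty\}$. For $B\subseteq Q$, let $\Phi(B)$ consist of the states $q$ such that some strategy from $q(1)$ terminates in finite expected time, and almost surely in a state of $B$.

We claim that $F_{j+1}=\Phi(F_j)$. A strategy with finite expected time from $q(j+1)$ must first bring the counter to $j$, and by Fact~\ref{fact-rest} it does so in a state of $F_j$. Shifting counter values down by $j$ shows that $q\in\Phi(F_j)$. Conversely, if $q\in\Phi(F_j)$, then from $q(j+1)$ we can reach, in finite expected time, one of the finitely many configurations $r(j)$ of finite value, and continue from there.

As $\Phi$ is monotone and $F_0=Q$, the sets $F_j$ decrease, and they stay constant once two consecutive ones agree. There are at most $n$ strict decreases, so $F_j=F$ for $j\ge n$. \qed
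\end{proof}

\begin{lemma}\label{lem-drift}
Let $(\lambda,g,h)$ be a solution of $\sL(R)$. Put $\psi(p(j))=j\cdot g(p)+h(p)$ and $D=\max_{r\in R}\psi(r(n))$, with $D=0$ if $R=\emptyset$.
\begin{itemize}
\item[(i)] If $F\subseteq R$, then $\psi(q(i))-D\le\lambda\cdot\val(q(i))$ for all $q\in F$, $i\ge n$.
\item[(ii)] If $\lambda=1$ and the solution is tight for $\sigma$, then $\E^\sigma q(i)\le\psi(q(i))$ for all $q\in R$, $i\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\ge0$ and an $R$-action $a$ of $p$, adding $j$ times \eqref{eq-g} to \eqref{eq-h} gives
\begin{equation}\label{eq-step}
  \psi(p(j))\;\le\;\lambda+\sum_{k,r}a(k,r)\,\psi(r(j+k)).
\end{equation}

(i) Take any $\pi$ with $\E^\pi q(i)<\infty$, and let $\tau\le T$ be the first time the counter equals $n$. By Fact~\ref{fact-rest} and Lemma~\ref{lem-stab}, every state visited with positive probability up to and including time $\tau$ lies in $F\subseteq R$. Hence $\pi$ uses only $R$-actions before $\tau$. Summing \eqref{eq-step} over the first $\tau\wedge t$ steps and taking expectations yields
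\[
  \psi(q(i))\;\le\;\lambda\,\E[\tau\wedge t]+\E[\psi(X_{\tau\wedge t})].
\]
We have $0\le\psi(X_{\tau\wedge t})\le(i+\tau)\max g+\max h$, and $\tau$ is integrable. Letting $t\to\infty$, dominated convergence gives $\psi(q(i))\le\lambda\,\E^\pi q(i)+D$. Take the infimum over $\pi$.

(ii) Under $\sigma$, inequality \eqref{eq-step} is an equality at every step before $T$. Since $\psi\ge0$ on configurations with non-negative counter,
\[
  \psi(q(i))\;=\;\E[T\wedge t]+\E[\psi(X_{T\wedge t})]\;\ge\;\E[T\wedge t].
\]
Let $t\to\infty$. \qed
\end{proof}

\noindent
\textbf{Proof of Proposition~\ref{prop-main}.}
(A) The second claim is Lemma~\ref{lem-stab}. To compute $F$, start with $R=Q$. As long as $\sL(R)$ has a solution with $\lambda=0$ and $\sum_p g(p)=1$, compute one and delete from $R$ all states with $g(p)>0$. There are at most $n$ rounds of deletion, and each test is a linear program of polynomial size.

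The inclusion $F\subseteq R$ is preserved. Indeed, for $q\in F$, Lemma~\ref{lem-drift}(i) with $\lambda=0$ gives $i\cdot g(q)\le D$ for all $i\ge n$, so $g(q)=0$. When the procedure stops, case (a) of Lemma~\ref{lem-alt} fails, because such a solution could be scaled to have $\sum_p g(p)=1$. So case (b) holds, and Lemma~\ref{lem-drift}(ii) gives $R\subseteq F$. Thus $R=F$.

(B) We have just seen that case (b) holds for $R=F$. For each of the at most $2^{|\delta|}$ selectors $\sigma$ for $F$, use Fact~\ref{fact-lp} to look for a solution of $\sL(F)$ that has $\lambda=1$ and is tight for $\sigma$. One of these searches succeeds and returns $g,h$ of polynomial encoding size. Lemma~\ref{lem-drift} provides $D$ and the required inequalities. \qed

\section{Lower Bounds}
\label{sec-lower}

The second result of \cite{BKNW} also has a short proof, independent of Section~\ref{sec-upper}.

\begin{theorem}\label{thm-lower}
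Unless P=NP, no polynomial-time algorithm approximates $\val(q(1))$ up to an absolute error $\eps$, or up to a relative error $\eps$, where $\eps$ is given in binary. This holds even if all rules of stochastic states have probability $1/2$ and, for absolute error, even if $\eps=1/8$.
\end{theorem}

\noindent
From \cite{BKNW} we take the use of primes to encode assignments, the coin-tossing gadget, and the distinction between early and late decrements. We combine them with the one-cycle-per-clause construction of Stockmeyer and Meyer \cite{SM}. The controller then makes a single choice, and the value has a closed form.

\begin{proof}
Let $\varphi$ be a non-empty conjunction of clauses, each with one to three literals over $x_1,\dots,x_m$. Let $d_1,\dots,d_m$ be the first $m$ primes; they are bounded by a polynomial in $m$. An integer $j\ge1$ encodes the assignment $\alpha_j$ that makes $x_u$ true iff $d_u$ divides $j$. With $b=\lceil\log_2(d_1\cdots d_m)\rceil$, every assignment equals $\alpha_j$ for some $j\le2^b$. Whether $\alpha_j$ falsifies a clause $C$ depends only on $j$ modulo $\ell_C$, the product of the at most three primes belonging to $C$.

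For $k\in\{0,1\}$, the gadget $G_k$ has stochastic states $w_1,\dots,w_b$ and is entered at $w_1$. From $w_u$, with probability $1/2$ it moves to $w_{u+1}$ (or exits, if $u=b$) without changing the counter. With probability $1/2$ it restarts at $w_1$ and adds $k$ to the counter. Each attempt succeeds with probability $2^{-b}$ and takes $2-2^{1-b}$ steps on average, so the expected time to exit is $L=2^{b+1}-2\ge2^b$.

A \emph{block} consists of a copy of $G_0$ and one decrementing step, made by a non-deterministic state with a single rule. The block is \emph{early} if the decrement comes first, and \emph{late} otherwise. For each clause $C$, build a cycle of blocks numbered $1,\dots,\ell_C$, where block $u$ is early iff $\alpha_u$ falsifies $C$. Entered at block $1$ with counter $j\ge1$, this cycle terminates in expected time $j(L+1)-L$ if $\alpha_j$ falsifies $C$, and $j(L+1)$ otherwise.

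Let $q$ be the entry of a copy of $G_1$. Its exit leads to a non-deterministic state $c$, from which the controller can enter block $1$ of any cycle without changing the counter. The whole OC-MDP is computable in polynomial time. We have $\val(c(j))=1+j(L+1)$ if $\alpha_j$ satisfies $\varphi$, and the value is smaller by $L$ otherwise. From $q(1)$, the state $c$ is reached with a counter value $J$ such that $\Prb(J=j)=2^{-b}(1-2^{-b})^{j-1}$ and $\E J=2^b$. Therefore
\[
  \val(q(1))\;=\;N+L\cdot\Prb(\alpha_J\text{ satisfies }\varphi),
  \qquad\text{where } N=1+2^b(L+1).
\]
If $\varphi$ is unsatisfiable, the value is $N$. Otherwise it exceeds $N$ by at least
\[
  L\cdot2^{-b}(1-2^{-b})^{2^b-1}\;\ge\;1/e\;>\;1/3.
\]
An approximation with absolute error $1/8$ separates the two cases. Since the value is at most $N+L<2^{2b+2}$, so does one with relative error $2^{-2b-5}$, a number of polynomial encoding size. \qed
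\end{proof}

\end{document}
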